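\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand\definand[1]{{\bf #1}}
\newcommand\enc[1]{\ulcorner #1\urcorner}
\newcommand\tlambda{\bar\lambda}

\title{Normal linear lambda terms as invariants\\ of rooted maps on all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear lambda terms are known to be complete invariants of rooted trivalent maps on oriented surfaces.
We remove the hypotheses of trivalence and orientability.
For every closed surface $S$, we give an explicit bijection between rooted maps on $S$ with $n$ edges and $k$ marked vertices, and sorted $\beta$-normal linear lambda terms with $n$ applications and $k$ free variables whose own string diagram lies on $S$.
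For ordinary terms, ``sorted'' means that consecutive abstractions bind their variables in order of occurrence; non-orientable surfaces are reached by allowing abstractions to be twisted.
The trivalent correspondence is the restriction of this bijection to terms written in higher-order abstract syntax.
The known enumerations of normal planar terms, and of normal terms modulo exchange, are its genus zero case and its sum over all genera.
As applications, we match terms without closed proper subterms with bridgeless maps in each genus, and express the Four Color Theorem as a typing problem without first reducing to trivalent maps.
\end{abstract}

\section{Introduction}

Several families of linear lambda terms are known to have the same counting sequences as families of rooted maps.
In the following table, $\sim$ allows adjacent abstractions to be exchanged, and a term is \emph{indecomposable} when none of its proper subterms is closed.
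\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Rooted maps (orientable) & Linear lambda terms & References\\
\hline\hline
trivalent & all & \cite{BGJ,Z16}\\
planar & normal planar & \cite{ZG,Fang}\\
all genera together & normal, modulo $\sim$ & \cite{Z15}\\
bridgeless planar & indecomposable normal planar & \cite{ZG,Fang}\\
bridgeless, all genera together & indecomposable normal, modulo $\sim$ & \cite{CYZ}\\
\hline
\end{tabular}
\end{center}
The first row is due to Bodini, Gardy, and Jacquot, and was extended by Zeilberger \cite{Z16} to terms with free variables.
It holds one surface at a time, because the map of a term is its string diagram.
The other rows allow arbitrary vertex degrees, but they concern either the sphere alone or all orientable surfaces at once.
Zeilberger remarks in \cite{Z15} that the relationship between the first two rows is not understood, and in \cite{Z18} that the results on normal terms are mainly enumerative.
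Since then, Fang \cite{Fang} has given a direct bijection for the sphere, and Courtiel, Yeats, and Zeilberger \cite{CYZ} have given a bijective reading of the Arqu\`es--B\'eraud equation \cite{AB} that underlies the third row.
As far as we know, no earlier result relates the genus of a normal term to the genus of a general map beyond genus zero.
One obstacle is that exchanging two abstractions can change the genus of a term.

This article gives one bijection that accounts for the whole table, surface by surface.
The main points are these:
\begin{enumerate}
\item For every closed surface $S$, orientable or not, \emph{rooted maps on $S$ with $n$ edges and $k$ marked vertices are in bijection with sorted normal terms on $S$ with $n$ applications and $k$ free variables} (Theorem~\ref{thm:main}).
For orientable $S$ these are ordinary lambda terms, and each $\sim$-class of normal terms has exactly one sorted member.
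\item The main theorem of \cite{Z16} is a special case.
The invariant of a trivalent map with all vertices marked is the higher-order abstract syntax encoding of the linear term assigned to it there (Proposition~\ref{prop:trivalent}).
\item The choice of representative matters.
The statement becomes false if a $\sim$-class is given the least genus of its members (Proposition~\ref{prop:mingenus}).
\end{enumerate}
Under the bijection, closed subterms become bridges of the dual map, which refines the last two rows by genus.
On the sphere, flows on the map become typings of the term.
We do not treat Fang's further correspondence between 3-connected normal planar terms and bipartite planar maps, and we do not claim that our bijection agrees on the sphere with those of \cite{ZG} or \cite{Fang}.

The proof builds a map one edge at a time, in the tradition of Tutte's root-edge recursion \cite{Tutte68,WL}.
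Encodings of maps of unrestricted genus by a canonical traversal, and by labelled Dyck paths, appear in the work of Ossona de Mendez and Rosenstiehl \cite{OR} and of Cori \cite{Cori}.
The new ingredient is that a sorted term and a map can be built side by side so that their unfinished faces have the same pattern at every step.

Sections~\ref{sec:maps} and \ref{sec:terms} give the definitions, and Section~\ref{sec:strands} introduces the bookkeeping for unfinished faces.
The two directions of the bijection occupy Sections~\ref{sec:forward} and \ref{sec:backward}.
Section~\ref{sec:trivalent} recovers the trivalent case, and Section~\ref{sec:4ct} treats bridges and the Four Color Theorem (4CT).

\section{Classical definitions for rooted maps}
\label{sec:maps}

A \emph{surface} is compact, connected, and without boundary.
A \emph{map} is a cellular embedding of a connected graph in a surface, with loops and multiple edges allowed.
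We work with the equivalent \emph{ribbon graph}, obtained by thickening each vertex to a disc and each edge to a band (see \cite{EM} for background).
The faces are the boundary circles of the ribbon graph, and the surface is recovered by capping them with discs.
A map with $V$ vertices, $n$ edges, and $F$ faces lies on a surface of Euler characteristic $\chi=V-n+F$.
By the classification of surfaces, $\chi$ and orientability determine the surface up to homeomorphism.

\begin{definition}
A \definand{root} of a map is a point on the boundary of a vertex disc, away from the bands, together with a direction along that boundary.
A \definand{rooted map with $k$ marked vertices} has, in addition, an ordered list of $k$ distinct vertices.
Such maps are considered up to homeomorphism preserving all of this data.
\end{definition}
\noindent
We include the map with one vertex and no edges.
The \emph{corners} of a rooted map are the arcs that remain of the disc boundaries once the root point and the ends of the bands are removed.
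On an orientable surface the root direction selects an orientation, which we call clockwise, so we obtain the usual notion of rooted map on an oriented surface.

The rooted trivalent maps with boundary of \cite{Z16} have a univalent root vertex and an ordered list of dangling edges.
We cap each dangling edge with a marked univalent vertex.
They then become the orientable rooted maps in which the root vertex is univalent and unmarked, the marked vertices are univalent, and all other vertices are trivalent.

\section{Basic definitions for normal linear lambda terms}
\label{sec:terms}

Terms are built from variables by application $t\,u$, which associates to the left, and abstraction $\lambda x.t$.
All terms here are \emph{linear}: each variable, free or bound, occurs exactly once.
A term comes with an ordering of its free variables, and is taken up to renaming.
To reach non-orientable surfaces, we allow any abstraction to be declared \emph{twisted}, written $\tlambda x.t$.
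A term without twisted abstractions is \emph{ordinary}.

We draw terms with the conventions of \cite{Z16}.
Embed the syntax tree in the plane, with an extra univalent root vertex.
Clockwise from the edge to its parent, an application node has its function and then its argument, and an abstraction node has its body and then an extra half-edge, the \emph{parameter}.
Join each bound variable to the parameter of its abstraction, with a half twist if the abstraction is twisted, and end each free variable at a marked univalent vertex.
The result is the \definand{underlying map} $D(t)$, and we say that $t$ \definand{lies on} the surface of $D(t)$.
A closed term is \emph{planar} if it lies on the sphere.

Since the thickened syntax tree is a disc, the ribbon graph of $D(t)$ is homeomorphic to a disc with one band for each bound variable.
The clockwise order of the attaching spots is given by the \definand{contour word}
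\[
w(x)=x,\qquad w(t\,u)=w(t)\,w(u),\qquad w(\lambda x.t)=w(\tlambda x.t)=w(t)\,x^*,
\]
where the band of $x$ joins the spots $x$ and $x^*$.
Thus $t$ lies on an orientable surface if and only if it is ordinary.
If $t$ has $q$ abstractions and $D(t)$ has $f$ faces, the Euler characteristic of this surface is
\begin{equation}\label{eq:chi}
\chi(t)=1-q+f.
\end{equation}
Two bands are \emph{interlaced} if their spots alternate.
For an ordinary term, the genus is half the rank over $\mathbb F_2$ of the matrix recording which bands are interlaced, since this matrix represents the intersection form.

A term is \emph{normal} if no abstraction is applied to an argument.
Equivalently, it has the form
\[
t=\lambda x_1\cdots x_m.\;h\,t_1\cdots t_j\qquad(m,j\ge0),
\]
where $h$ is a variable, the $t_i$ are normal, and any of the $m$ abstractions may be twisted.
We call the list of abstractions the \emph{block}, $h$ the \emph{head}, and $h\,t_1\cdots t_j$ the \emph{body}.
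The \emph{B\"ohm tree} of $t$ is the plane tree whose root has the B\"ohm trees of $t_1,\dots,t_j$ as its subtrees.
Each node $u$ corresponds to a subterm $t_u$, with its own block, head $h_u$, and body.
A term with $n$ applications has $n+1$ nodes, and each variable is the head of exactly one node.
We count a node among its own ancestors and descendants.
Then $h_u$ is either free or bound in the block of an ancestor of $u$.

\begin{definition}\label{def:sorted}
An ordinary normal term is \definand{sorted} if each block lists its variables in the left-to-right order of their occurrences.
A general normal term is sorted if the block of the root has no twisted abstraction, and each block consists of its twisted abstractions in the reverse order of occurrence, followed by its untwisted abstractions in the order of occurrence.
\end{definition}
\noindent
Each $\sim$-class of ordinary normal terms contains exactly one sorted term.
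Every planar normal term is sorted: if $y$ occurs before $x$ in $\lambda x.\lambda y.t$, then the bands of $x$ and $y$ are interlaced.

\section{Strands for unfinished faces}
\label{sec:strands}

Let $T$ be a plane tree with root $r$.
The \emph{tour} of $T$ is its left-to-right depth-first traversal, which \emph{enters} a node, tours its subtrees, and then \emph{leaves} it.
The nodes that have been entered but not left are called \emph{open}; they are the ancestors of one node, the \emph{current} node.
Give each node $v$ two \emph{tips} $v^-$ and $v^+$, and let $E(v)$ be the set of tips of ancestors of $v$.
We will build ribbon graphs along the tour, reserving an arc of the boundary for each open node.

\begin{definition}
A \definand{stage} with current node $p$ is a ribbon graph $H$ with disjoint directed arcs $I_v$, one for each ancestor $v$ of $p$, lying on the boundaries of the discs and away from the bands.
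The arc $I_v$ runs from the point $v^-$ to the point $v^+$.
Removing the arcs from $\partial H$ leaves some paths, called \definand{strands}, and some \definand{finished} circles.
The strands pair up the tips, and so define a fixed point-free involution $\mu$ of $E(p)$, the \definand{pairing} of the stage.
\end{definition}
\noindent
In both of our constructions, leaving $p$ just means forgetting the arc $I_p$.
If $\mu(p^-)=p^+$, this deletes that pair and finishes one circle.
Otherwise it replaces the pairs containing $p^-$ and $p^+$ by $\{\mu(p^-),\mu(p^+)\}$ and finishes no circle.
In either case the effect depends only on $\mu$.
Once $r$ has been left, the finished circles are exactly the faces.

To describe the effect of entering a child $u$ of $p$, we use the following notation throughout.
Put
\[
a=\mu(p^-).
\]
Let $\mu^\circ$ be the pairing of $E(u)$ obtained by replacing the pair $\{a,p^-\}$ by $\{a,u^-\}$ and $\{u^+,p^-\}$.
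For $y\in E(p)\cup\{u^+\}$ with $y\ne a$, let $\mu^y$ be obtained from $\mu^\circ$ by the replacement
\[
\{a,u^-\},\ \{y,\mu^\circ(y)\}\quad\leadsto\quad\{y,u^-\},\ \{a,\mu^\circ(y)\}.
\]
Finally, set $\mu^a=\mu^\circ$.

\begin{definition}
A \definand{term code} is a plane tree with a label $y_r\in\{r^+\}\cup\{1,\dots,k\}$ on its root, and a label $y_u\in E(p)\cup\{u^+\}\cup\{1,\dots,k\}$ on each node $u$ with parent $p$, such that each of $1,\dots,k$ is used exactly once.
\end{definition}
\noindent
The code of a sorted normal term is its B\"ohm tree, labelled as follows:
\begin{itemize}
\item $y_u=i$ if $h_u$ is the $i$th free variable;
\item $y_u=v^+$ if $h_u$ is bound by an untwisted abstraction in the block of $v$;
\item $y_u=v^-$ if $h_u$ is bound by a twisted abstraction in the block of a child of $v$.
\end{itemize}
In the last case the child is determined, since it must be an ancestor of $u$.
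Sortedness fixes the order within each block.
Hence sorted normal terms with $n$ applications and $k$ free variables are in bijection with term codes having $n+1$ nodes and $k$ numerical labels.

We now build the disc with bands of a term from its code.
Begin with a disc whose boundary carries, clockwise, a spot for $h_r$ and then the arc $I_r$.
To enter a child $u$ of $p$, cut two pieces off the beginning of $I_p$: first a spot for $h_u$, and then the arc $I_u$.
What remains is the new $I_p$.
Whenever a node $u$ has been entered, the root included, do the following:
\begin{itemize}
\item if $y_u=v^+$, cut a spot $h_u^*$ off the end of $I_v$ and join it to $h_u$ by an untwisted band;
\item if $y_u=v^-$, cut a spot $h_u^*$ off the beginning of $I_v$ and join it to $h_u$ by a twisted band;
\item if $y_u$ is a number, add no band.
\end{itemize}

\begin{lemma}\label{lem:term}
For a sorted normal term $t$, this construction produces the disc with bands described by $w(t)$.
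Entering the root gives the pairing $\{r^-,r^+\}$, and finishes one circle if $y_r=r^+$ and none otherwise.
Entering another node $u$ changes the pairing $\mu$ to $\mu^\circ$ if $y_u$ is a number, and to $\mu^{y_u}$ otherwise.
It finishes one circle if $y_u=a$, and none otherwise.
\end{lemma}
\begin{proof}
Consider the spots belonging to a subterm $t_v$.
First comes $h_v$, followed by the spots of the arguments from left to right.
Next come the untwisted binders of the block of $v$.
These are cut off the end of $I_v$, so they appear in the reverse order of occurrence.
Last come the twisted binders, which are cut off the beginning of the parent's arc while $v$ is open, and so appear in the order of occurrence.
By Definition~\ref{def:sorted}, the binders together spell the block of $v$ backwards, as $w(t_v)$ requires.

The statement about the root is immediate.
For another node $u$, cutting out $I_u$ changes $\mu$ to $\mu^\circ$, and puts the spot $h_u$ on the strand from $a$ to $u^-$.
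Suppose that $y=y_u$ is a tip.
The spot $h_u^*$ then lies next to $y$, on the strand ending at $y$.
We claim that one side of the band joins the extremity of $h_u$ facing $u^-$ to the extremity of $h_u^*$ facing $y$.
If $y=v^+$, these are the end of one spot and the beginning of the other, and an untwisted band joins those.
If $y=v^-$, they are the ends of both spots, and a twisted band joins those.
So $u^-$ is now paired with $y$.
If $y\ne a$, the two spots were on different strands, and the other side of the band pairs $a$ with $\mu^\circ(y)$.
If $y=a$, they were on the same strand, and the other side closes the part between them into a circle.
\end{proof}

\section{From normal lambda terms to rooted maps}
\label{sec:forward}

Maps are built along a tour as well, but from a different kind of label.

\begin{definition}
A \definand{map code} is a plane tree with a label $z_r\in\{0,\dots,k\}$ on its root, and a label $z_u\in E(p)\cup\{0,\dots,k\}$ on each node $u$ with parent $p$, such that each of $1,\dots,k$ is used exactly once.
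\end{definition}
\noindent
A node with label $0$ will create an unmarked vertex, and a node with label $i\ge1$ will create the $i$th marked vertex.
Each node $u\ne r$ will create an edge $e_u$.
Up to small gaps at its tips, each arc $I_v$ will be a whole corner of the current ribbon graph.

Begin with a single rooted disc, marked according to $z_r$.
Let $I_r$ be its only corner, with the direction of the root.
To enter a child $u$ of $p$, attach the \emph{near end} of a new band $e_u$ at the beginning of $I_p$, and shorten $I_p$ so that it starts just after the band.
The side of the band that now meets $p^-$ is its \emph{back} side.
The other, \emph{front} side prolongs the strand coming from $a$.
The \emph{far end} is attached according to $z_u$.
\begin{itemize}
\item If $z_u$ is a number, attach it to a new disc, marked according to $z_u$.
Let $I_u$ be the only corner of that disc, directed so that it ends at the back side.
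\item If $z_u=z$ is a tip of $I_v$, attach it in the middle of $I_v$, cutting that arc into two pieces.
Of the two ways to attach it, choose the one for which the back side arrives at the piece containing $z$.
That piece becomes $I_u$.
It is directed from $z$ towards the far end, except that it gets the opposite direction when $z=a$.
The other piece becomes the new $I_v$, with its old direction, and its tip at the far end takes over the name $z$.
\end{itemize}
A code with $n+1$ nodes thus \definand{builds} a rooted map with $n$ edges and $k$ marked vertices.

\begin{lemma}\label{lem:map}
Entering the root gives the pairing $\{r^-,r^+\}$.
Entering another node $u$ changes the pairing $\mu$ to $\mu^\circ$ if $z_u$ is a number, to $\mu^{u^+}$ if $z_u=p^-$, and to $\mu^{\mu(z_u)}$ if $z_u$ is any other tip.
Entering a node never finishes a circle.
\end{lemma}
\begin{proof}
The root is clear.
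For another node we follow the two sides of $e_u$, writing $z=z_u$.
\begin{itemize}
\item If $z$ is a number, the front side leads from $a$ to $u^-$, and the back side joins $u^+$ to $p^-$. This is $\mu^\circ$.
\item If $z=p^-$, then $I_u$ runs from the near end to the far end, and the back side joins its two tips.
The front side leads from $a$ to the new $p^-$.
The pairs $\{u^-,u^+\}$ and $\{a,p^-\}$ are those of $\mu^{u^+}$.
\item If $z$ is a tip other than $p^-$ and $a$, then $u^-$ inherits the strand of the old $z$, the front side leads from $a$ to the new $z$, and the back side joins $u^+$ to $p^-$.
The pairs $\{\mu(z),u^-\}$, $\{a,z\}$, and $\{u^+,p^-\}$ are those of $\mu^{\mu(z)}$.
\item If $z=a$, the exceptional direction puts $u^+$ at the old position of $a$.
Its strand runs to the near end, and then along the front side to the new $a$.
The back side joins $u^-$ to $p^-$.
The pairs $\{a,u^+\}$ and $\{u^-,p^-\}$ are those of $\mu^{p^-}$, and $p^-=\mu(z)$.
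\end{itemize}
In each case both sides of $e_u$ lie on strands, so no circle is finished.
\end{proof}

Lemmas~\ref{lem:term} and \ref{lem:map} tell us how to \definand{translate} a term code into a map code on the same tree.
Follow the tour, keeping track of the pairing $\mu$.
At the root, replace $r^+$ by $0$ and keep a numerical label as it is.
On entering a child $u$ of $p$, use the dictionary
\begin{equation}\label{eq:dict}
\begin{array}{c|cccc}
y_u & i\ge1 & a & u^+ & y\in E(p)\setminus\{a\}\\
\hline
z_u & i & 0 & p^- & \mu(y)
\end{array}
\end{equation}

\begin{proposition}\label{prop:translate}
Translation is a bijection from term codes to map codes.
The map built from the translated code of a term $t$ lies on the same surface as $t$.
\end{proposition}
\begin{proof}
Since $\mu$ exchanges $a$ and $p^-$, the last column of \eqref{eq:dict} matches $E(p)\setminus\{a\}$ with $E(p)\setminus\{p^-\}$.
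So for each $\mu$, the dictionary is a bijection between the two sets of possible labels.
By the two lemmas, matching labels have the same effect on $\mu$.
Leaving a node also has the same effect in both constructions.
By induction, the two constructions have the same pairing throughout the tour.
That pairing can be computed from the earlier labels of either code, so translation can be inverted one label at a time.

Let the map $M$ have $V$ vertices, $n$ edges, and $F$ faces.
The two constructions finish the same number of circles on leaving nodes, and for the map this number is $F$.
The term construction finishes one more circle for each node with $z_u=0$, that is, for each unmarked vertex.
Hence $D(t)$ has $f=F+V-k$ faces.
The term has $n+1-k$ abstractions, so \eqref{eq:chi} gives
\[
\chi(t)=1-(n+1-k)+(F+V-k)=V-n+F.
\]

It remains to compare orientability.
Call a stage of the map construction \emph{coherent} if its ribbon graph has an orientation that induces the directions of all the arcs.
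The first stage is coherent, and leaving a node preserves coherence.
In a coherent stage every strand joins a plus tip to a minus tip; in particular $a$ is a plus tip.
Now enter $u$ from a coherent stage.
The oriented boundary runs along the back side of $e_u$ towards the near end.
A band whose far end lies in $I_v$ therefore respects the orientation exactly when its back side arrives at the initial piece of $I_v$, that is, when $z_u=v^-$.
There are two cases.
\begin{itemize}
\item If $z_u$ is a number or a minus tip, the new stage is coherent, and by \eqref{eq:dict} the label $y_u$ is a number or a plus tip.
\item If $z_u$ is a plus tip, the new ribbon graph is non-orientable, and hence so is $M$. By \eqref{eq:dict}, the label $y_u$ is a minus tip, so $t$ has a twisted abstraction.
\end{itemize}
If the second case never occurs, $M$ is orientable and $t$ is ordinary.
Otherwise its first occurrence shows that both surfaces are non-orientable.
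The two surfaces thus agree in Euler characteristic and in orientability.
\end{proof}

\section{From rooted maps to normal lambda terms}
\label{sec:backward}

To go back, we read off the code of a given map $M$ by \emph{exploring} it.
We maintain a stage whose ribbon graph $H$ is a part of $M$, with the following invariant: every end of an unexplored edge that lies on a disc of $H$ lies in one of the arcs.
Initially $H$ is the root vertex, and $z_r$ is its mark, or $0$ if it is unmarked.
When the current node is $p$, proceed as follows.
\begin{itemize}
\item If $I_p$ contains no end of an unexplored edge, leave $p$.
\item Otherwise, create a new child $u$ of $p$, and take the first such end along $I_p$ as the near end of $e_u$.
If the far end is at a vertex outside $H$, let $z_u$ be the mark of that vertex, or $0$ if it is unmarked.
If not, the far end lies in some arc $I_v$, by the invariant.
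It cuts that arc into two pieces, and $z_u$ is the tip of the piece at which the back side of $e_u$ arrives.
Add $e_u$ to $H$, and update the arcs as in Section~\ref{sec:forward}.
\end{itemize}

\begin{proposition}\label{prop:explore}
Building and exploring are inverse bijections between map codes and rooted maps with marked vertices.
\end{proposition}
\begin{proof}
Both steps preserve the invariant.
Indeed, they discard only an arc, or an initial part of an arc, containing no unexplored end, and the whole free boundary of a new disc is covered by the new arc.
Each new node uses up an edge, so the exploration terminates.
When the root is left there are no arcs, so no unexplored edge meets $H$.
As $M$ is connected, $H=M$.
Each step of the exploration attaches $e_u$ exactly as the building rule for $z_u$ does, so the resulting code builds $M$.

Conversely, let $M$ be built from a code, and consider a stage with current node $p$.
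If the tour next leaves $p$, no band is ever attached in $I_p$ afterwards.
If it next enters a child $u$, then the near end of $e_u$ precedes, along $I_p$, every other end attached there afterwards.
The position of the far end and of the back side determine $z_u$.
By induction, the exploration of $M$ passes through the same stages and returns the same code.
\end{proof}

Write $\Lambda(M)$ for the sorted normal term obtained by exploring $M$ and translating the resulting code backwards.

\begin{theorem}\label{thm:main}
Let $S$ be any surface, orientable or not, and let $n,k\ge0$.
Then $\Lambda$ is a bijection from the rooted maps on $S$ with $n$ edges and $k$ marked vertices to the sorted normal linear lambda terms on $S$ with $n$ applications and $k$ free variables.
The terms on $S$ are all ordinary if $S$ is orientable.
\end{theorem}
\begin{proof}
Compose Propositions~\ref{prop:explore} and \ref{prop:translate} with the bijection between term codes and sorted normal terms.
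\end{proof}

Take $k=0$.
For the sphere, the theorem matches rooted planar maps with normal planar terms.
Taking the union over all orientable surfaces, it matches rooted maps with $\sim$-classes of normal terms.
These are the enumerations of \cite{ZG} and \cite{Z15}.
In addition, enumerative results for maps of fixed genus now apply to terms.

\begin{corollary}\label{cor:count}
Let $Q_g(n)$ be the number of closed ordinary sorted normal terms of genus $g$ with $n$ applications, taken to be zero for negative $g$ or $n$.
Then $Q_0(0)=1$, $Q_g(0)=0$ for $g>0$, and for $n\ge1$
\begin{align*}
(n+1)Q_g(n)={}&(8n-4)\,Q_g(n-1)+(n-1)(2n-3)(2n-1)\,Q_{g-1}(n-2)\\
&+3\sum_{\substack{l+m=n\\ l,m\ge1}}\ \sum_{i+j=g}(2l-1)(2m-1)\,Q_i(l-1)\,Q_j(m-1).
\end{align*}
For each fixed $g$ there is a constant $c_g>0$ such that $Q_g(n)\sim c_g\,n^{5(g-1)/2}\,12^n$.
\end{corollary}
\begin{proof}
For the number of rooted maps of genus $g$ with $n$ edges, the recurrence is a theorem of Carrell and Chapuy \cite{CC}, and the estimate is a theorem of Bender and Canfield \cite{BC}.
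\end{proof}

\begin{example}
There are three rooted maps with one edge: a link, a loop on the sphere, and a loop on the projective plane.
Their non-root nodes have labels $0$, $r^-$, and $r^+$, and their invariants are
\[
\lambda xy.\,x\,y,\qquad \lambda x.\,x\,(\lambda y.y),\qquad \lambda x.\,x\,(\tlambda y.y).
\]
\end{example}

\begin{example}
The graph with two vertices joined by three edges has one rooted embedding in the sphere and one in the torus.
Call the non-root nodes $u,v,w$ in the order in which they are entered.
On the sphere the tree is a path, and $(z_u,z_v,z_w)=(0,r^-,u^-)$ translates to $(y_u,y_v,y_w)=(r^+,u^+,v^+)$.
On the torus $v$ and $w$ are both children of $u$, and $(0,r^-,r^-)$ translates to $(r^+,u^+,r^+)$.
The two invariants are
\[
\lambda xy.\,x\,(\lambda b.\,y\,(\lambda c.\,b\,c))\qquad\text{and}\qquad\lambda xyc.\,x\,(\lambda b.\,y\,b\,c).
\]
The first has no interlaced bands, and the second has exactly one interlaced pair.
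\end{example}

One might hope for a statement that avoids choosing representatives, by defining the genus of a $\sim$-class as the least genus of its members.
No size-preserving bijection can respect that notion of genus.

\begin{proposition}\label{prop:mingenus}
There are $21$ rooted maps of genus $2$ with four edges, but fewer than $21$ classes of closed ordinary normal terms with four applications have least genus $2$.
\end{proposition}
\begin{proof}
The recurrence above gives $Q_2(4)=21$.
These terms have five bands, and hence genus at most $2$.
A class of least genus $2$ must therefore contain one of the $21$ sorted terms of genus $2$.
Now consider
\[
\lambda xbd.\,x\,(\lambda ac.\,a\,b\,c\,d)\ \sim\ \lambda xdb.\,x\,(\lambda ca.\,a\,b\,c\,d).
\]
The first term is sorted.
Its interlaced pairs are $ab$, $ad$, and $cd$, which gives rank $4$ and genus $2$.
The interlaced pairs of the second are $ab$, $ac$, $ad$, $bd$, and $cd$, which gives rank $2$ and genus $1$.
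\end{proof}

\section{Rooted trivalent maps and higher-order abstract syntax}
\label{sec:trivalent}

An arbitrary ordinary linear term can be represented by a normal one using higher-order abstract syntax \cite{PE}:
\[
\enc{x}=x,\qquad \enc{t\,u}=\mathsf{app}\,\enc{t}\,\enc{u},\qquad \enc{\lambda x.t}=\mathsf{lam}\,(\lambda x.\enc{t}).
\]
To keep the result linear, we treat each occurrence of $\mathsf{app}$ or $\mathsf{lam}$ as a fresh free variable.
With one more fresh variable $\mathsf{root}$, the term $\mathsf{root}\,\enc t$ is normal and sorted.
Its B\"ohm tree is the syntax tree of $t$ with an extra root, and its free variables correspond to the vertices of $D(t)$.
Let $D^\bullet(t)$ be the map $D(t)$ with every vertex marked, in the order chosen for these free variables.
The second assertion below is the main theorem of \cite{Z16}.

\begin{proposition}\label{prop:trivalent}
For every ordinary linear term $t$, normal or not, we have
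\[
\Lambda(D^\bullet(t))=\mathsf{root}\,\enc t.
\]
Moreover, every rooted trivalent map with boundary is $D(t)$ for a unique such $t$.
\end{proposition}
\begin{proof}
Take the syntax tree of $t$ with an extra root.
Label a variable bound by the abstraction node $v$ with $v^-$, and give every other node the mark of its vertex.
At each vertex, this code attaches the edges to the children in clockwise order.
It attaches the edge of a bound variable after the body edge of its abstraction, respecting the orientation.
So the code builds $D^\bullet(t)$, and it builds $D(t)$ if the root and the application and abstraction nodes are relabelled $0$.

To prove the formula, let $u$ be a variable bound by $v$, and let $c$ be the child of $v$.
We must show that $y_u=c^+$.
If $u=c$, this is the third column of \eqref{eq:dict}.
Otherwise $c$ has a numerical label, and entering it creates the pair $\{c^+,v^-\}$.
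While $c$ remains open, a pair changes only if it contains a tip of a node being left, the minus tip of the current node, or the label of the node being entered.
None of these is $c^+$ or $v^-$ until $u$ is entered.
Hence $y_u=\mu(v^-)=c^+$.

For the second assertion, explore a rooted trivalent map with boundary.
The root node has one child, and the nodes of marked vertices are leaves.
The arc of a node $v$ that creates a trivalent vertex starts with two unexplored ends, and the first is used at once by a child.
If the second is also used by a child, then $v$ has two children.
Otherwise it is the far end of $e_u$ for a proper descendant $u$, and $z_u=v^-$ by orientability.
In that case $I_u$ contains no unexplored end, so $u$ is a leaf and no later label refers to it.
The code therefore has the form described above for some linear term $t$.
Since a map has only one code, $t$ is unique.
\end{proof}

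\section{Indecomposable normal terms and the 4CT}
\label{sec:4ct}

A loop of a map is \emph{separating} if cutting along it disconnects the surface, or equivalently if it is a bridge of the dual map.
Its \emph{inside} is the open region that does not contain the root corner.
On the side of terms, a closed subterm of a normal term is always of the form $t_u$: a variable applied to arguments has a free head, and removing part of a block frees a variable.

\begin{proposition}\label{prop:closed}
Let $t=\Lambda(M)$, and let $u$ be a node with parent $p$.
The subterm $t_u$ is closed and has no twisted abstraction in its own block if and only if $e_u$ is a separating loop with no marked vertex inside.
\end{proposition}
\begin{proof}
Let $A$ be the set of tips of descendants of $u$.
The condition on $t_u$ says that $y_u=u^+$ and $y_w\in A$ for every proper descendant $w$ of $u$.
We claim that this is equivalent to
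\begin{equation}\label{eq:inside}
z_u=p^-\quad\text{and}\quad z_w\in A\cup\{0\}\ \text{ for every proper descendant $w$ of $u$}.
\end{equation}
Under either hypothesis, entering $u$ creates the pair $\{u^-,u^+\}$.
As long as $\mu$ pairs tips in $A$ only with tips in $A$, the dictionary at $w$ matches $y_w\in A$ with $z_w\in A\cup\{0\}$.
Entering $w$ with such a label preserves this property of $\mu$, and so does leaving $w$.
The claim follows by induction along the tour.

Suppose that \eqref{eq:inside} holds.
Then $e_u$ is a loop whose back side forms a circle with $I_u$.
The edges of the proper descendants of $u$ are attached only within $I_u$ or to new unmarked discs, and no other edge is attached there.
So $e_u$ separates them from the rest of the map, and no marked vertex is inside.

Conversely, let $e_u$ be a separating loop with no marked vertex inside.
Its two ends bound a sector of its vertex disc, and the inside edges meet the rest of the map only through that sector.
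Consider the first moment at which $e_u$ or an inside edge is explored.
The current arc is a corner of $H$, so it contains the whole sector and both ends of $e_u$.
In either direction an end of $e_u$ comes first, so $e_u$ is the edge explored.
As the loop is separating, its back side borders the sector at both ends.
Thus $z_u=p^-$, and $I_u$ is the sector.
The proper descendants of $u$ then explore only inside edges, whose far ends lie in arcs of descendants of $u$ or at new unmarked vertices.
This gives \eqref{eq:inside}.
\end{proof}

\begin{corollary}
On each orientable surface, closed indecomposable sorted normal terms with $n$ applications are in bijection with bridgeless rooted maps with $n$ edges.
\end{corollary}
\begin{proof}
Compose $\Lambda$ with duality of rooted maps, and apply Proposition~\ref{prop:closed}.
\end{proof}

On the sphere, the dictionary can be read directly from the syntax.
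Call a variable \definand{leading} if it is bound by the first abstraction of a block.

\begin{lemma}\label{lem:planar}
Let $t=\Lambda(M)$ be closed and planar, and let $u\ne r$.
If $h_u$ is not leading, then $z_u=0$.
If $h_u$ leads the block of a child of $v$, then $z_u=v^-$.
In particular, $M$ has as many faces as $t$ has nonempty blocks.
\end{lemma}
\begin{proof}
Call an open node \emph{active} if some variable of its block is the head of a node already entered.
The root is active.
List the open nodes starting from the root, and divide the list into segments, with a new segment beginning at each active node.
We show by induction along the tour that on each segment $v_1,\dots,v_j$, the pairing consists of $\{v_1^+,v_j^-\}$ and the pairs $\{v_i^+,v_{i-1}^-\}$ for $1<i\le j$.
Leaving a node preserves this description.

Now enter $u$, and let $v_1,\dots,v_j=p$ be the last segment, so that $a=v_1^+$.
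The variable $h_u$ cannot be bound at a proper ancestor of $v_1$, because its band would then be interlaced with that of an earlier variable bound at $v_1$.
Three cases remain.
\begin{itemize}
\item If $h_u$ is bound at $v_1$, it is not leading, and $y_u=a$. So $z_u=0$, and $u$ extends the last segment.
\item If it is bound at $v_i$ with $i>1$, it is leading, and $z_u=\mu(v_i^+)=v_{i-1}^-$. The last segment is replaced by $v_1,\dots,v_{i-1}$ and $v_i,\dots,v_j,u$.
\item If it is bound at $u$, it is leading, and $z_u=p^-$. The node $u$ forms a new segment.
\end{itemize}
In each case $\mu^{y_u}$ has the stated form.
Finally, if $M$ has $V$ vertices and $n$ edges, then $V-1$ of the $n+1$ variables are not leading.
This leaves $n+2-V$ leading variables, which is the number of faces.
\end{proof}

Let $G$ be an abelian group.
As in \cite{Z16,Z18}, we may use the elements of $G$ as types by reading $X\multimap Y$ as $Y-X$.
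The type of a subterm is then the sum of the types of its free variables.
A \definand{leading typing} of a closed planar normal term assigns arbitrary types to the leading variables other than $h_r$, and type $0$ to all other variables.
Write $\tau(u)$ for the resulting type of the body of $u$.
Direct each edge of $M$ from its near end to its far end.
A \emph{$G$-flow} on $M$ is a labelling of the edges by elements of $G$ with net outflow zero at every vertex.

\begin{proposition}\label{prop:flow}
Let $t=\Lambda(M)$ be closed and planar.
Then $\phi(e_u)=\tau(u)$ defines a bijection between leading typings of $t$ and $G$-flows $\phi$ on $M$.
\end{proposition}
\begin{proof}
Let $\phi$ be any labelling of the edges by elements of $G$.
For $u\ne r$, let $\kappa_u$ be the net outflow through the edge ends of $M$ that lie in $I_u$ just after $u$ is entered, and put $\xi_u=\phi(e_u)-\kappa_u$.
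Those ends consist of the near ends of $e_c$ for the children $c$ of $u$ and, for each $w$ with $z_w=u^-$, the far end of $e_w$ together with the ends in $I_w$.
Hence
\begin{equation}\label{eq:flow}
\phi(e_u)=\xi_u+\sum_{c\text{ child of }u}\phi(e_c)-\sum_{w:\,z_w=u^-}\xi_w.
\end{equation}
Working up from the leaves, this relation determines each of $\phi$ and $\xi$ from the other.
If $u$ creates a vertex, conservation at that vertex says that $\xi_u=0$.
Conservation at the root vertex follows from conservation at the others.
By Lemma~\ref{lem:planar}, $\phi$ is therefore a flow exactly when giving each $h_u$ the type $\xi_u$ defines a leading typing.
By the same lemma, the last sum in \eqref{eq:flow} ranges over the leading variables of the children of $u$.
For a leading typing, \eqref{eq:flow} is thus the recursion that computes $\tau(u)$.
\end{proof}

For $G\ne0$, an edge is a bridge exactly when every $G$-flow vanishes on it.
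So $e_u$ is a bridge exactly when the body of $u$ has no free leading variable.
By Tutte's duality between colorings and flows \cite{Tutte54}, the 4CT is equivalent to the statement that every bridgeless planar map has a nowhere-zero flow in $\mathbb Z_2\times\mathbb Z_2$.
Theorem~\ref{thm:main} and Proposition~\ref{prop:flow} now give the following counterpart, for arbitrary vertex degrees, of the reformulation in \cite{Z16}.

\begin{theorem}[Normal form of the 4CT]
The Four Color Theorem is equivalent to the following statement.
If the body of every argument in a closed planar normal term has a free leading variable, then the term has a leading typing in $\mathbb Z_2\times\mathbb Z_2$ under which none of these bodies has type $0$.
\end{theorem}

\end{document}
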